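\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ana}{\mathbf{\Sigma}^1_1}

\begin{document}

\title{A Short Proof that Infinitary Rational Relations\\ Can Be Analytic Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Finkel's theorem that some infinitary
rational relations are $\ana$-complete, and therefore not Borel. The example
is the two-state transducer which copies or erases each block of its input.
\end{abstract}

\section{Introduction}

Finite automata on infinite words go back to B\"uchi \cite{bu}. When they are
given two tapes, read at independent speeds, they recognize the infinitary
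rational relations studied by Gire and Nivat \cite{gn}.

These relations are analytic, and Simonnet \cite{sim} asked whether they can
fail to be Borel. Finkel \cite{fin} showed that they can even be
$\ana$-complete. His proof starts from the completeness of the set of labelled
binary trees having a path in a given $\mathbf{\Pi}^0_2$-complete language.
The levels of a tree are written alternately on the two tapes, in opposite
orders, and a nine-state transducer follows a path by doubling distances from
one level to the next. The theorem can also be obtained by combining his later
simulation of real-time one-counter automata by two-tape automata \cite{fin06}
with a $\ana$-complete one-counter language, such as Skrzypczak's \cite{skr}.

The proof below uses neither arithmetic on lengths nor a simulation. The
transducer reads a list of finite words and outputs some of them, in their
original order. We represent each edge of a tree by a factor of one fixed
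infinite word $y$, so that writing $y$ as a product of these factors amounts to
following an infinite branch. Nothing is assumed beyond the basic properties
of analytic sets. In particular, no completeness result is quoted in the proof.

The closest earlier work is that of Lecomte \cite[Theorem 12(b)]{lec}, who
proved that, for a suitable infinite word $y$, the set of languages $W$ with
$y\in W^\omega$ is $\ana$-complete. The idea of turning branches into
factorizations of a fixed word is his. What we add is the observation that $W$
can be listed on a tape in such an order that every factorization of $y$ uses
its words from left to right. A finite transducer can then guess the
factorization in one pass. A fixed second tape with growing blocks of zeros
already occurs in \cite{fin06}, and a list of blocks coding edges, from which
an automaton chooses, occurs in \cite{skr}.

Section 2 defines the relations, Section 3 gives the topological background,
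and Section 4 contains the proof of the theorem.

\section{Infinitary rational relations}

For a set $X$, we write $X^\star$ and $X^\omega$ for the sets of finite and of
infinite words over $X$. The empty word is $\lambda$, the length of a finite
word $s$ is $|s|$, and $z[k]$ is the prefix of length $k$ of a word $z$. We
use the same model of transducer as \cite{fin}.

\begin{definition}
A \emph{B\"uchi transducer} $\mathcal T=(K,\Sigma,\Gamma,\Delta,q_0,F)$
consists of a finite set $K$ of states, finite alphabets $\Sigma$ and $\Gamma$,
a finite set $\Delta\subseteq K\times\Sigma^\star\times\Gamma^\star\times K$ of
transitions, an initial state $q_0$, and a set $F\subseteq K$ of accepting
states. A \emph{computation} is a sequence of transitions
$(q_{i-1},u_i,v_i,q_i)_{i\ge1}$ starting at $q_0$. It has \emph{input}
$u_1u_2\cdots$ and \emph{output} $v_1v_2\cdots$, and it is \emph{successful} if
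$q_i\in F$ for infinitely many $i$. The relation $R(\mathcal T)$ consists of
those pairs (input, output) of successful computations which belong to
$\Sigma^\omega\times\Gamma^\omega$. Relations of this form are called
\emph{infinitary rational relations}.
\end{definition}

We identify $\Sigma^\omega\times\Gamma^\omega$ with
$(\Sigma\times\Gamma)^\omega$.

\section{Borel and analytic sets}

For $X$ finite or countable, $X^\omega$ carries the product of the discrete
topologies. The Borel sets form the $\sigma$-algebra generated by the open
sets. A subset of $X^\omega$ is \emph{analytic}, or $\ana$, if it is empty or a
continuous image of $\N^\omega$. Equivalently, it is the projection of a Borel
subset of $X^\omega\times\{0,1\}^\omega$, or again a continuous image of a
Borel subset of a Polish space. Analytic sets are closed under continuous
preimages, and some analytic subset of $\{0,1\}^\omega$ is not Borel. For these
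facts see \cite[Section 14.A]{kec}.

An analytic set $A$ is \emph{$\ana$-complete} if every analytic set
$E\subseteq X^\omega$, with $X$ finite, equals $h^{-1}(A)$ for some continuous
map $h$. Such a set $A$ cannot be Borel.

As is well known, every relation $R(\mathcal T)$ is analytic. Indeed, the
successful computations with infinite input and output form a Borel subset of
$\Delta^\omega$, given by one closed condition and three conditions of the form
``infinitely often''. On this subset the pair (input, output) depends
continuously on the computation.

A \emph{branch} of a set $T\subseteq\N^\star$ is a word $\alpha\in\N^\omega$
such that $\alpha[k]\in T$ for all $k\ge1$. We need the classical
representation of analytic sets by trees, and include its proof.

\begin{lemma}\label{trees}
Let $E\subseteq X^\omega$ be analytic. There are sets $T_z\subseteq\N^\star$,
for $z\in X^\omega$, such that $z\in E$ if and only if $T_z$ has a branch, and
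such that, for each $s$, whether $s\in T_z$ depends only on $z[|s|]$.
\end{lemma}

\begin{proof}
If $E$ is empty, take $T_z=\emptyset$. Otherwise write $E=f(\N^\omega)$ with
$f$ continuous, and put
\[
T_z=\{\,\beta[k] : \beta\in\N^\omega,\ k\ge0,\ f(\beta)[k]=z[k]\,\}.
\]
Whether $s\in T_z$ depends only on $z[|s|]$. If $z=f(\alpha)$, then $\alpha$ is
a branch of $T_z$. Conversely, if $\alpha$ is a branch of $T_z$, there are
words $\beta_k$ with $\beta_k[k]=\alpha[k]$ and $f(\beta_k)[k]=z[k]$. Then
$\beta_k\to\alpha$ and $f(\beta_k)\to z$, so $z=f(\alpha)$.
\end{proof}

\section{A $\ana$-complete infinitary rational relation}

\begin{theorem}[Finkel \cite{fin}]
There is an infinitary rational relation which is $\ana$-complete, and hence
not Borel.
\end{theorem}

\begin{proof}
\emph{The relation.} Take the input alphabet $\{0,1,\#\}$, the output alphabet
$\{0,1\}$, and two states $c$ (copy) and $e$ (erase). Both are accepting and
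$e$ is initial. The transitions are
\[
(c,a,a,c),\qquad (e,a,\lambda,e),\qquad (q,\#,\lambda,q'),
\]
for $a\in\{0,1\}$ and $q,q'\in\{c,e\}$. Let $R$ be the relation recognized. It
is analytic, as seen in Section 3. At each $\#$ the transducer chooses whether
to copy or to erase the next block. So, for $u_1,u_2,\ldots\in\{0,1\}^\star$
and $v\in\{0,1\}^\omega$, the pair $(\#u_1\#u_2\cdots,\,v)$ is in $R$ exactly
when $v=u_{n_1}u_{n_2}\cdots$ for some nonempty blocks $u_{n_i}$ with
$n_1<n_2<\cdots$.

\medskip\noindent
\emph{The coding.} List $\N^\star$ without repetition as
$s_0=\lambda,s_1,s_2,\ldots$, with every word after its proper prefixes. (For
instance, sort by length plus sum of entries, breaking the finitely many ties
at each value arbitrarily.) For $n\ge1$ let $s_{p(n)}$ be $s_n$ without its
last entry, so that $p(n)<n$. Put
\[
b_n=0^n1,\qquad y=b_1b_2b_3\cdots,\qquad w_n=b_{p(n)+1}\,b_{p(n)+2}\cdots b_n .
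\]
For $T\subseteq\N^\star$ let $x_T=\#u_1\#u_2\cdots$, where $u_n=w_n$ if
$s_n\in T$ and $u_n=\lambda$ otherwise. We claim that
\begin{equation}\label{claim}
(x_T,y)\in R\iff T\text{ has a branch}.
\end{equation}

The left side says that $y=w_{n_1}w_{n_2}\cdots$ for some
$1\le n_1<n_2<\cdots$ with all $s_{n_i}\in T$. Cut both sides of this equality
after each letter $1$. The equality holds exactly when the sequence
\[
p(n_1)+1,\ldots,n_1,\quad p(n_2)+1,\ldots,n_2,\quad\ldots
\]
is $1,2,3,\ldots$, that is, when
\[
p(n_1)=0\qquad\text{and}\qquad p(n_{i+1})=n_i\quad\text{for all }i\ge1 .
\]
These equations by themselves force $n_1<n_2<\cdots$, because $p(n)<n$. They
say precisely that $s_{n_1},s_{n_2},\ldots$ are the prefixes
$\alpha[1],\alpha[2],\ldots$ of some $\alpha\in\N^\omega$. This proves
\eqref{claim}.

\medskip\noindent
\emph{The reduction.} Let $E\subseteq X^\omega$ be analytic, take $T_z$ from
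Lemma~\ref{trees}, and put $h(z)=(x_{T_z},y)$. Each block of $x_{T_z}$ is
determined by a finite prefix of $z$, so $h$ is continuous. By \eqref{claim},
$E=h^{-1}(R)$.
\end{proof}

\begin{remark}
The second coordinate of $h$ is constant, so the single section
$\{x:(x,y)\in R\}$ is already $\ana$-complete. As in \cite{fin}, one also gets
infinitely many examples. The relations $\{(x,1^kv):(x,v)\in R\}$, for
$k\ge0$, are rational and $\ana$-complete, and their ranges
$1^k\{0,1\}^\omega$ are distinct.
\end{remark}

\begin{remark}
Every computation of our transducer is successful. The part played by the
B\"uchi condition in \cite{fin} is played here by the requirement that the
output be infinite.
\end{remark}

\begin{remark}
It is noted in \cite{fin} that some $\ana$-complete relation has the form
$S^\omega$, with $S$ a rational relation on finite words. In fact $S$ can be
finite, where $S^\omega$ is understood to contain only pairs of infinite words.
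In other words, one state suffices. We use the interleaving trick familiar from
the Post correspondence problem. With a new input letter $d$, let
\[
S=\{(\#,\lambda),\ (\#d,\lambda),\ (d\#,\lambda),\
(d0,\lambda),\ (d1,\lambda),\ (0d,0),\ (1d,1)\}.
\]
In $x_T$, replace each block $\#a_1\cdots a_k$ by $\#da_1\cdots da_kd\#$. No
input word of $S$ contains $\#\#$, so none can overlap two of the new blocks.
Each new block has exactly two factorizations into input words of $S$, namely
\[
(\#)(da_1)\cdots(da_k)(d\#)\qquad\text{and}\qquad
(\#d)(a_1d)\cdots(a_kd)(\#),
\]
with outputs $\lambda$ and $a_1\cdots a_k$ respectively. Thus each block is
again erased or copied, and the proof above applies to $S^\omega$.
\end{remark}

\end{document}
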